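# Minimax-Optimal Distributed Learning and Tracking of Generalized Nash Equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract**—This work determines, up to universal constant factors, how accurately networked agents can learn and track the variational equilibrium of a strongly monotone game with shared convex constraints. The agents observe noisy gradients, and both the costs and the constraints may drift. We develop an accelerated penalty strategy that uses one gradient sample and one exchange of actions per step and admits heterogeneous constant step-sizes. We then prove that no distributed strategy has a smaller worst-case tracking error, and we obtain the corresponding sharp result for stationary games. No constraint qualification is required. The results are illustrated on the network Cournot competition.

## I. Introduction

In a generalized Nash equilibrium problem (GNEP), the choices of the other agents affect both what an agent pays and what it is allowed to do [2], [3]. When the costs are expectations over unknown and changing distributions, the equilibrium must be learned from streaming data and then followed as it moves.

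Yu, van der Schaar and Sayed [1] proposed three fully distributed strategies for this purpose. They replace the shared constraints by a penalty with weight $\rho$ and use constant step-sizes. Their main result bounds the mean-square distance to the *penalized* equilibrium by $O(\mu_{\max})+O(\mu_{\max}^2\rho^2)$. It requires $\mu_{\max}=O(\rho^{-2})$ and step-sizes whose relative spread is $O(\rho^{-1})$. They ask how the limit relates to the variational equilibrium, and they do not quantify the tracking error.

Most later work concerns stationary games. Franci and Grammatico [4] treat affine constraints with multipliers and growing batches. Jordan, Lin and Zampetakis [5] combine a quadratic penalty with an accelerated inner solver. For affine constraints and exact gradients, they obtain an $\epsilon$-solution in $\widetilde O(\epsilon^{-1/2})$ evaluations. For nonlinear constraints and exact gradients, Tatarenko, Latafat and Bemporad [6] prove a squared distance of $O(T^{-2/3})$ after $T$ steps under a local error bound. They obtain $O(T^{-1})$ under a global error bound, or with bounded action sets in a partial-information model that we do not consider. Centralized methods for constrained variational inequalities appear in [7]–[9]. For constrained minimization, rates of order $T^{-2}$ and related lower bounds are known [10], [11].

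Tracking bounds are available for stochastic minimization [12], for games with affine constraints and exact gradients [13], and for variational inequalities [14]. Lower bounds for noiseless first-order tracking appear in [15]. To our knowledge, the best achievable tracking error in a stochastic GNEP has not been determined.

**Table I. Comparison with existing results on the squared distance.** The rates in the last two rows assume that multipliers exist.

| | Gradients | Range or hypothesis | Error | Tracking | Lower bound |
|---|---|---|---|---|---|
| [1] | noisy | $\mu\lesssim\rho^{-2}$, nearly equal step-sizes | $\mu+\mu^2\rho^2$, to the penalized equilibrium | not quantified | none |
| [6] | exact | error bound | $T^{-2/3}$ or $T^{-1}$ | no | none |
| Theorem 2 | noisy | $\mu\lesssim\rho^{-1}$, any spread | $\mu$ | no | for these strategies |
| Theorems 3–5 | noisy | $\mu\lesssim\rho^{-1/2}$, any spread | $\mu\sigma^2+\mu^2$, or $\sigma^2/T+T^{-2}$ | optimal | for all strategies |

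We first sharpen the analysis of the strategies in [1] and identify what limits them. We then give a strategy that removes this limit, and prove that it is minimax optimal. For example, suppose the constraints are fixed, the multipliers have norm at most $\Lambda$, the noise has variance $\sigma^2$, and the costs drift at speed $\Delta$. In normalized units, the optimal mean-square tracking error is of order

$$\tau_0^2\Delta^2+(\sigma^2\Delta)^{2/3}+\Lambda\Delta, \tag{1}$$

where $\tau_0$ is a condition number. The middle term is familiar from [12]. The last term is the price of enforcing shared constraints by local communication. Theorem 4 also covers drifting constraints and games without multipliers.

Several ingredients are borrowed. The strategy combines operator extrapolation [16], [17] with Nesterov's averaging [18]. Such combinations for a monotone operator plus a smooth convex function appear in [19], [20], and [5] applies one to a penalty. Our measure of penalty error is a regularized version of the quantity in the Attouch–Czarnecki condition [21]. Path networks are a standard device for distributed lower bounds [22], [23], as are two-point arguments under drift [24]. Our contribution is the analysis under simultaneous noise, cost drift and constraint drift, together with lower bounds that match it in every parameter.

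**Notation**: We write $\|a\|_U^2=a^{\sf T}Ua$ and $a_+=\max\{a,0\}$. The letters $c,C$ denote positive universal constants, and $\asymp$ denotes equality up to such constants.

## II. Problem Setup

Let $N$ agents form a connected undirected network. Agent $k$ selects $w_k$ from a closed convex set $\mathcal W_k\subseteq\mathbb R^{M_k}$. We write $w\in\mathcal W=\prod_k\mathcal W_k\subseteq\mathbb R^M$ for the action profile, and $w^k$ for the actions of agent $k$ and its neighbors. The setting of [1] is $\mathcal W=\mathbb R^M$.

The cost $J_k(w^k)=\mathbb E\,Q_k(w^k;x_k)$ is differentiable in $w_k$, and we set

$$F(w)=\mathrm{col}\{\nabla_{w_1}J_1(w^1),\dots,\nabla_{w_N}J_N(w^N)\}. \tag{2}$$

The shared constraints are $h(w)=0$ and $g(w)\le0$, with $h$ affine and $g$ convex. Each scalar constraint involves mutually neighboring agents and is known to them. The set $\mathcal S\subseteq\mathcal W$ of feasible profiles is nonempty.

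**Assumption 1 (Strong monotonicity).** For some $\nu>0$ and all $w,w'\in\mathcal W$,
$$(w-w')^{\sf T}[F(w)-F(w')]\ge\nu\|w-w'\|^2. \tag{3}$$

**Assumption 2 (Lipschitz continuity).** For some $\delta\ge\nu$ and all $w,w'\in\mathcal W$,
$$\|F(w)-F(w')\|\le\delta\|w-w'\|. \tag{4}$$

A continuous strongly monotone variational inequality over a nonempty closed convex set has exactly one solution [3, Theorem 2.3.3]. Hence there is a unique $w^\star\in\mathcal S$ with

$$F(w^\star)^{\sf T}(w-w^\star)\ge0\quad\text{for all }w\in\mathcal S. \tag{5}$$

Varying one block of $w$ at a time shows that $w^\star$ is a generalized Nash equilibrium. It is called the *variational equilibrium*, and it is our target throughout.

## III. Stochastic Penalty-Based Learning

### A. Penalty Approximation of the Variational Equilibrium

**Condition 1 (Smooth penalty).** The function $p:\mathbb R^M\to[0,\infty)$ is convex and differentiable, and its zero set in $\mathcal W$ is $\mathcal S$. Its gradient is $\delta_p$-Lipschitz on $\mathcal W$, and agent $k$ can compute $\nabla_{w_k}p$ from $w^k$.

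If the constraints are affine, or are twice continuously differentiable and $\mathcal W$ is compact, one may take

$$p(w)=\tfrac12\|h(w)\|^2+\tfrac12\|g(w)_+\|^2. \tag{6}$$

For arbitrary convex constraints, one may take half the sum of the squared distances to the individual constraint sets.

The penalized equilibrium $w^\star(\rho)$ solves (5) with $F+\rho\nabla p$ in place of $F$ and $\mathcal W$ in place of $\mathcal S$. We measure the effect of penalization by the *penalty gap*

$$\varphi(\rho)=\frac1\nu\sup_{w\in\mathcal W}\Big\{F(w^\star)^{\sf T}(w^\star-w)-\frac\nu8\|w-w^\star\|^2-\frac\rho4p(w)\Big\}. \tag{7}$$

**Theorem 1 (Penalty error).** *Under Assumptions 1–2 and Condition 1, $\varphi$ is finite, nonnegative and nonincreasing, and $\varphi(\rho)\to0$ as $\rho\to\infty$. Moreover, $\|w^\star(\rho)-w^\star\|^2\le\frac87\varphi(\rho)$. If*

$$F(w^\star)^{\sf T}(w^\star-w)\le\Lambda\sqrt{2p(w)} \tag{8}$$

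*for all $w\in\mathcal W$ within distance $8\|F(w^\star)\|/\nu$ of $w^\star$, then*

$$\varphi(\rho)\le\frac{2\Lambda^2}{\nu(\rho+\nu/\delta_p)}. \tag{9}$$

*Proof:* See Appendix A. ∎

Qualitative convergence of penalized equilibria is known; see [6], [25]. For the penalty (6), inequality (8) holds whenever $w^\star$ has a Karush–Kuhn–Tucker multiplier of norm at most $\Lambda$. It also holds under the local error bound of [6]. None of our theorems assumes (8).

### B. Stochastic Learning Dynamics

Let $U=\mathrm{diag}\{\mu_kI_{M_k}\}$ collect the positive step-sizes, with extreme values $\mu_{\min}$ and $\mu_{\max}$. Let $\widehat F_i$ collect the sample gradients at step $i$. The stochastic gradient (SG) strategy of [1] is

$$w_i=w_{i-1}-U\big[\widehat F_i(w_{i-1})+\rho\nabla p(w_{i-1})\big]. \tag{10}$$

The Adapt-then-Penalize (ATP) and Penalize-then-Adapt (PTA) strategies of [1] apply the maps $w\mapsto w-U\widehat F_i(w)$ and $w\mapsto w-\rho U\nabla p(w)$ in succession, in the two possible orders.

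We propose the following *accelerated penalty* (AP) strategy, started from $z_0=w_0\in\mathcal W$:

$$\begin{aligned}
G_i&=\widehat F_i(w_{i-1}),\qquad y_i=(1-\theta)z_{i-1}+\theta w_{i-1},\\
w_i&=\Pi_{\mathcal W}\Big(w_{i-1}-U\big[G_i+\eta(G_i-G_{i-1})+\rho\nabla p_i(y_i)\big]\Big),\\
z_i&=(1-\theta)z_{i-1}+\theta w_i.
\end{aligned} \tag{11}$$

Here $p_i$ is the penalty in force at step $i$, and the projection $\Pi_{\mathcal W}$ acts on each agent separately. Unless stated otherwise, $\eta=0$ at the first step and $\eta=1$ afterwards. An agent can form its neighbors' blocks of $y_i$ and $z_i$ from their past actions. Thus AP needs the same samples and the same communication as (10).

## IV. Performance Analysis

We allow the game $(F_i,p_i)$ to depend on the time $i\ge0$. Its variational equilibrium is $w_i^\star$ and its penalty gap is $\varphi_i$.

**Assumption 3 (Gradient noise).** At any point $w$ determined by the past, the noise $s_i=\widehat F_i(w)-F_i(w)$ has zero conditional mean and

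$$\mathbb E\big[\|s_i\|^2\mid\text{past}\big]\le\alpha\|w-w_i^\star\|^2+\sigma^2. \tag{12}$$

In a stationary game, the noise assumption of [1] implies (12) after a change of constants.

**Assumption 4 (Drift).** The sequence of games is deterministic. Each game satisfies Assumptions 1–2 and Condition 1 with the same $\mathcal W,\nu,\delta,\delta_p$, and $\varphi_i\le\bar\varphi$ for a common function $\bar\varphi$. For all $w\in\mathcal W$,

$$\|F_i(w)-F_{i-1}(w)\|\le\nu\Delta,\qquad\big|\sqrt{2p_i(w)}-\sqrt{2p_{i-1}(w)}\big|\le\Gamma. \tag{13}$$

For the penalty (6), the second inequality holds if the constraint values change by at most $\Gamma$ in norm per step.

### A. Stochastic Gradient and Diffusion Strategies

**Theorem 2 (Mean-square error of SG, ATP and PTA).** *Consider a stationary game with $\mathcal W=\mathbb R^M$ under Assumptions 1–3 and Condition 1. If*

$$\mu_{\max}\le\min\Big\{\frac{\nu}{4\delta^2+\alpha},\frac1{2\rho\delta_p}\Big\}, \tag{14}$$

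*then each of the three strategies satisfies*

$$\limsup_{i\to\infty}\mathbb E\|w_i-w^\star\|^2\le\frac{4\mu_{\max}}{3\mu_{\min}}\Big[\frac{\mu_{\max}\sigma^2}{\nu}+2\mu_{\max}\nu\varphi(0)+2\varphi(\rho)\Big]. \tag{15}$$

*Proof:* See Appendix B. ∎

Stability therefore needs no restriction on the spread of the step-sizes, and $\mu_{\max}$ may be of order $\rho^{-1}$. Under (8), the choice $\rho=1/(2\mu_{\max}\delta_p)$ gives an error of $O(\mu_{\max})$ relative to the variational equilibrium, for any fixed ratio $\mu_{\max}/\mu_{\min}$. Both orders are sharp.

**Example 1 (Error floor without noise).** Let $\mu_k=\mu\le1/(2\nu)$, $\rho\ge\nu/\delta_p$ and $\epsilon^2=\nu/\rho$. Take $F(w)=\nu w-\mathrm{col}\{0,\epsilon\Lambda\}$ with the constraints $\sqrt{\delta_p}\,w_1=0$ and $\epsilon w_2=0$. Then $w^\star=0$ and the multiplier has norm $\Lambda$.

Each step multiplies $w_1$ by $1-\mu\nu-\mu\rho\delta_p$ under SG, and by $(1-\mu\nu)(1-\mu\rho\delta_p)$ under ATP and PTA. Stability thus forces $\mu\rho\delta_p\le3$. The coordinate $w_2$ converges to $\epsilon\Lambda/\nu$ times $\frac12$, $\frac{1-\mu\nu}{2-\mu\nu}$ and $\frac1{2-\mu\nu}$, respectively. The squared error is therefore at least $\Lambda^2/(9\nu\rho)\ge\mu\delta_p\Lambda^2/(27\nu)$. □

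### B. Accelerated Penalty Strategy

**Theorem 3 (Tracking error of AP).** *Under Assumptions 3–4, run (11) with $\theta=\nu\mu_{\min}$ and*

$$\mu_{\max}\le\min\Big\{\frac1{8\delta},\frac{\nu}{128\alpha}\Big\},\qquad\mu_{\max}\theta\rho\delta_p\le\frac14. \tag{16}$$

*Define $\Delta_\rho^2=\Delta^2+\rho\Gamma^2/\nu$ and*

$$\mathcal B=\frac{8\mu_{\max}\sigma^2}{\nu}+\frac32\bar\varphi(\rho)+\frac{503\,\Delta_\rho^2}{\theta^2}. \tag{17}$$

*Then, for every $T\ge1$,*

$$\mathbb E\|w_T-w_T^\star\|^2\le20\frac{\mu_{\max}}{\mu_{\min}}\mathcal B+\varepsilon_T,\qquad\mathbb E\|z_T-w_T^\star\|^2\le40\,\mathcal B+\varepsilon_T, \tag{18}$$

*where $\varepsilon_T=K(1+T^2)(1-\theta/5)^T$. The constant $K$ depends only on the parameters and on upper bounds for $\|w_0-w_0^\star\|$ and $\|F_0(w_0)\|$.*

*Proof:* See Appendix C. ∎

In a stationary game that satisfies (8), take the largest $\rho$ allowed by (16). Then (9) gives

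$$\limsup_{T\to\infty}\mathbb E\|z_T-w^\star\|^2\le320\,\frac{\mu_{\max}\sigma^2}{\nu}+480\,\mu_{\max}\mu_{\min}\delta_p\Lambda^2. \tag{19}$$

The constraints now contribute only at second order in the step-size, and $\rho$ no longer appears. The agents do not need to know $\Lambda$.

### C. Fundamental Limits

From now on we normalize $\nu=\delta_p=1$ by dividing the costs by $\nu$ and the penalty by $\delta_p$. This replaces $(\delta,\alpha,\sigma,\Lambda,\Gamma)$ by $(\delta/\nu,\alpha/\nu^2,\sigma/\nu,\Lambda\sqrt{\delta_p}/\nu,\Gamma/\sqrt{\delta_p})$. Put $\tau_0=\max\{\delta,\alpha\}$.

A *distributed strategy* is any procedure, possibly randomized, in which each agent does the following during a step:

- It learns its own current constraints and penalty terms.
- It receives one sample of its own gradient, at a point whose blocks are supplied by itself and its neighbors.
- It takes part in at most two rounds of messages of unlimited size with its neighbors, including the messages that supply those blocks.
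- It outputs an action.

The strategy may know the network, the dimensions, the horizon and all the parameters. This class contains SG, ATP, PTA and AP. For a class of games, $\mathcal E_T$ denotes the infimum over strategies of the supremum of $\mathbb E\|w_T-w_T^\star\|^2$. The supremum ranges over all networks, dimensions, games and noise distributions in the class.

Call $\bar\varphi\ge0$ *admissible* if it is nonincreasing, tends to zero, and $(1+\rho)\bar\varphi(\rho)$ is nondecreasing. Such a function is continuous and satisfies

$$\bar\varphi(t)\ge\frac{\bar\varphi(\rho)}{1+t/(1+\rho)}\quad\text{for all }t,\rho\ge0. \tag{20}$$

By Theorem 1, every stationary game has an admissible bound, namely $\bar\varphi(\rho)=\sup_t\varphi(t)\min\{1,\frac{1+t}{1+\rho}\}$. Admissibility therefore imposes no constraint qualification.

**Theorem 4 (Optimal tracking error).** *Let $\delta\ge16$, $R\ge0$, and let $\bar\varphi$ be admissible. Consider the games that satisfy Assumptions 3–4 with $\|w_0-w_0^\star\|\le R$ and $\|F_0(w_0)\|\le R$. Define*

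$$\mathcal E=\inf_{\tau\ge\tau_0,\ 0\le\rho\le\tau^2}\Big\{\frac{\sigma^2}{\tau}+\bar\varphi(\rho)+(\Delta^2+\rho\Gamma^2)\tau^2\Big\}. \tag{21}$$

*Then*

$$c\,\mathcal E\le\liminf_{T\to\infty}\mathcal E_T\le\limsup_{T\to\infty}\mathcal E_T\le C\,\mathcal E.$$

*The upper bound is achieved by AP with $\mu_k=\theta=1/(128\tau)$, for a nearly minimizing pair $(\tau,\rho)$. The lower bound already holds with $\mathcal W=\mathbb R^M$ and affine equality constraints.*

*Proof:* See Appendices D and E. ∎

**Corollary 1 (Bounded multipliers).** *For games with the penalty (6) and multipliers of norm at most $\Lambda$, Theorem 4 holds with*

$$\mathcal E\asymp\tau_0^2\Delta^2+(\sigma^2\Delta)^{2/3}+\Lambda\Delta+\min\Big\{\Lambda^2,\ \tau_0\Lambda\Gamma+\sigma\sqrt{\Lambda\Gamma}+(\Lambda^2\Gamma)^{2/3}\Big\}. \tag{22}$$

*Proof:* See Appendix E. ∎

Setting $\Gamma=0$ gives (1). For stationary games, AP is optimal at every horizon once its parameters are allowed to decrease or increase with time.

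**Theorem 5 (Optimal error in stationary games).** *Let $\delta\ge16$ and let $\bar\varphi$ be admissible. Consider the stationary games that satisfy Assumptions 3–4 with $\|w_0-w^\star\|\le R$. Define*

$$\mathcal H_b(T)=\min\Big\{R^2,\ R^2e^{-bT/\tau_0}+\frac{\sigma^2}{T}+\bar\varphi(T^2)\Big\}. \tag{23}$$

*Then $c\,\mathcal H_{64}(T)\le\mathcal E_T\le C\,\mathcal H_{1/2580}(T)$ for all $T\ge1$. The upper bound is achieved either by staying at $w_0$ or by AP with a schedule that depends only on $\tau_0$ and $T$.*

*Proof:* See Appendices D and F. ∎

Under (8), the last term in (23) is $O(\Lambda^2/T^2)$. With the penalty (6) and exact gradients, this improves the rates $T^{-2/3}$ and $T^{-1}$ of the full-information scheme in [6] to $T^{-2}$. It also shows that no better worst-case rate is possible.

## V. Case Study

Consider the network Cournot competition of [1]. Factory $k$ delivers $w_{k\ell}\ge0$ to market $\ell$. The total supply $r_\ell$ to that market may not exceed a capacity $h_\ell>0$. The mean production cost is $a_k(\sum_\ell w_{k\ell})^2$ and the mean price is $q_\ell-b_\ell r_\ell$, with positive coefficients. The entries of $F$ are

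$$2a_k\sum_{\ell'}w_{k\ell'}-q_\ell+b_\ell(w_{k\ell}+r_\ell).$$

Let $D$ be the largest degree in the factory–market graph, let $\mathcal W$ be the nonnegative orthant, and let $p=\frac12\sum_\ell(r_\ell-h_\ell)_+^2$. We may then take $\nu=b_{\min}$, $\delta=b_{\max}(1+D)+2a_{\max}D$ and $\delta_p=D$.

Multipliers exist because the constraints are polyhedral. A market with a positive multiplier is full, so some factory supplies it. The multiplier equals minus the corresponding entry of $F$, which is at most $q_\ell$. Hence $\Lambda\le\|q\|$.

Suppose $q$ and $h$ stay bounded and change by at most $\Delta_q$ and $\Delta_h$ in norm per step. Then (13) holds with $\nu\Delta=\sqrt D\,\Delta_q$ and $\Gamma=\Delta_h$. Bounded zero-mean disturbances of $a_k$ and $b_\ell$ satisfy (12). Substituting these values into (22), after normalization, gives an explicit tracking guarantee. With fixed capacities, it is $O(\Delta_q^{2/3})$ under noise and $O(\Delta_q)$ without noise, as $\Delta_q\to0$.

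## VI. Conclusion

A primal strategy with one sample and one exchange per step attains the minimax error for learning and tracking variational equilibria, up to universal constants. We have not optimized these constants. The lower bounds are worst-case over networks and dimensions, and the one for drifting constraints uses a dimension that grows with the horizon. A particular network may therefore allow a smaller error. We also leave open the optimal error when only the movement of the equilibrium is bounded, rather than the change in the data, and the case of asynchronous updates.

## Appendix A: Proof of Theorem 1

The expression in braces in (7) vanishes at $w^\star$ and is negative outside the ball of radius $8\|F(w^\star)\|/\nu$ around $w^\star$. The supremum is therefore attained in that ball, at a point $v_\rho$. It is nonnegative and nonincreasing in $\rho$.

Nonnegativity shows that $\rho\,p(v_\rho)$ is bounded. Every cluster point of $v_\rho$ as $\rho\to\infty$ thus lies in $\mathcal S$. By (5), $\limsup\nu\varphi(\rho)\le\limsup F(w^\star)^{\sf T}(w^\star-v_\rho)\le0$.

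Next, (3) and (7) give, for all $w\in\mathcal W$,

$$F(w)^{\sf T}(w-w^\star)\ge\tfrac78\nu\|w-w^\star\|^2-\nu\varphi(\rho)-\tfrac\rho4p(w). \tag{24}$$

At $w=w^\star(\rho)$, the left side is at most $-\rho\nabla p(w)^{\sf T}(w-w^\star)\le-\rho p(w)$. This proves the distance bound.

Finally, $p(w^\star)=0$ and $\nabla p(w^\star)=0$, so $p(w)\le\frac{\delta_p}2\|w-w^\star\|^2$. Under (8), it follows that $\nu\varphi(\rho)\le\sup_{t\ge0}\{\Lambda t-\frac18(\rho+\nu/\delta_p)t^2\}$, which is (9).

## Appendix B: Proof of Theorem 2

Write $\tilde w=w-w^\star$, $\mu=\mu_{\max}$ and $\|\cdot\|_*=\|\cdot\|_{U^{-1}}$. Set

$$\beta=\mu\sigma^2+2\mu\nu^2\varphi(0)+2\nu\varphi(\rho),\qquad\lambda=1-\tfrac34\nu\mu_{\min}\ge\tfrac14.$$

Since $\mathcal W=\mathbb R^M$, we have $\varphi(0)=2\|F(w^\star)\|^2/\nu^2$. Combining (24), (4), (12) and (14) gives

$$-2F(w)^{\sf T}\tilde w+2\mu\|F(w)\|^2+\mu\,\mathbb E\|s\|^2\le-\tfrac34\nu\|\tilde w\|^2+\tfrac\rho2p(w)+\beta. \tag{25}$$

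A smooth convex function with minimum value $p(w^\star)=0$ satisfies $\nabla p(w)^{\sf T}\tilde w\ge p(w)+\|\nabla p(w)\|^2/(2\delta_p)$ [18, Theorem 2.1.5]. Hence

$$-2\rho\nabla p(w)^{\sf T}\tilde w+2\mu\rho^2\|\nabla p(w)\|^2\le-2\rho p(w). \tag{26}$$

For SG, expanding the square and adding (25) and (26) gives $\mathbb E\|\tilde w_i\|_*^2\le\lambda\,\mathbb E\|\tilde w_{i-1}\|_*^2+\beta$.

ATP and PTA both alternate a gradient step $w\mapsto w'$ and a penalty step $w'\mapsto w''$. The descent lemma gives $p(w'')\le p(w')$. By (26) and then (25),

$$\mathbb E\big[\|\tilde w''\|_*^2+2\rho p(w'')\big]\le\mathbb E\|\tilde w'\|_*^2\le\lambda\,\mathbb E\big[\|\tilde w\|_*^2+2\rho p(w)\big]+\beta.$$

In all cases, $\limsup\mathbb E\|\tilde w_i\|_*^2\le\beta/(1-\lambda)$. Since $\|\cdot\|^2\le\mu\|\cdot\|_*^2$, this proves (15).

## Appendix C: Proof of Theorem 3

We compare the whole trajectory with the game at the final time $T$. Write $F=F_T$, $w^\star=w_T^\star$, $\tilde w_i=w_i-w^\star$ and $m_i=T-i$. Also write $\mu=\mu_{\max}$, $\bar\varphi=\bar\varphi(\rho)$ and $\|\cdot\|_*=\|\cdot\|_{U^{-1}}$. All iterates lie in $\mathcal W$ and, by induction, have finite second moments.

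*1) Effect of the drift.* By (13), both $p_i(w^\star)$ and $p_T(w_i^\star)$ are at most $\Gamma^2m_i^2/2$. Let $v=w_i^\star-w^\star$. Using (3), (13), and the definition (7) at times $i$ and $T$,

$$\begin{aligned}
\nu\|v\|^2&\le\nu\Delta m_i\|v\|+F_i(w_i^\star)^{\sf T}v-F(w^\star)^{\sf T}v\\
&\le\nu\Delta^2m_i^2+\tfrac\nu2\|v\|^2+2\nu\bar\varphi+\tfrac\rho4\Gamma^2m_i^2.
\end{aligned}$$

Therefore

$$\|w_i^\star-w^\star\|^2\le4\bar\varphi+2m_i^2\Delta_\rho^2. \tag{27}$$

The conditional variance of $s_i$ is at most $2\alpha\|\tilde w_{i-1}\|^2+\sigma_i^2$, where $\sigma_i^2=\sigma^2+2\alpha\|w_i^\star-w^\star\|^2$.

*2) One step.* Let $e_0=D_0=0$, and for $i\ge1$ define

$$e_i=F_i(w_{i-1})-F(w_{i-1}),\quad D_i=F(w_i)-F(w_{i-1})-s_i,\quad b_i=(1+\eta)e_i-\eta e_{i-1}.$$

By (13), $\|b_i\|\le3\nu\Delta(m_i+1)$. Introduce

$$\ell(w)=F(w^\star)^{\sf T}(w-w^\star)+\tfrac\nu4\|w-w^\star\|^2,\qquad\Psi_i=\ell+\rho p_i,$$

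and $P_U(a,D)=\frac12\|a\|_*^2-D^{\sf T}a+2\|D\|_U^2$. Young's inequality gives

$$\tfrac14\|a\|_*^2+\|D\|_U^2\le P_U(a,D)\le\|a\|_*^2+\tfrac52\|D\|_U^2. \tag{28}$$

**Lemma 1 (One-step bound).** *Suppose step $i$ of (11) uses parameters that satisfy (16), with $\theta\in(0,1]$ and $\eta\in[0,1]$, where $\eta=0$ if $i=1$. Then*

$$\begin{aligned}
&\mathbb E\Big[P_U(\tilde w_i,D_i)+\|D_i\|_U^2+\tfrac\nu4\|\tilde w_i\|^2+\tfrac1\theta\Psi_i(z_i)\Big]\\
&\quad\le\mathbb E\Big[P_U(\tilde w_{i-1},\eta D_{i-1})+\tfrac{1-\theta}\theta\Psi_i(z_{i-1})+\tfrac1\nu\|b_i\|^2\Big]+8\mu\sigma_i^2+\rho p_i(w^\star).
\end{aligned} \tag{29}$$

*Proof:* Let $d_i=w_i-w_{i-1}$ and $H_i=G_i+\eta(G_i-G_{i-1})$. Since $U$ is scalar on each block, $\Pi_{\mathcal W}$ is also the projection in the norm $\|\cdot\|_*$. Hence

$$[H_i+\rho\nabla p_i(y_i)]^{\sf T}\tilde w_i\le\tfrac12\|\tilde w_{i-1}\|_*^2-\tfrac12\|\tilde w_i\|_*^2-\tfrac12\|d_i\|_*^2. \tag{30}$$

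The definitions give $H_i=F(w_i)-D_i+\eta(D_{i-1}+s_i)+b_i$. We have $F(w_i)^{\sf T}\tilde w_i\ge\ell(w_i)+\frac34\nu\|\tilde w_i\|^2$ by (3). Young's inequality gives

$$\begin{aligned}
\eta(D_{i-1}+s_i)^{\sf T}d_i&\ge-2\|\eta D_{i-1}\|_U^2-2\mu\|s_i\|^2-\tfrac14\|d_i\|_*^2,\\
b_i^{\sf T}\tilde w_i&\ge-\tfrac1\nu\|b_i\|^2-\tfrac\nu4\|\tilde w_i\|^2.
\end{aligned}$$

Let $L\le p_i$ be the tangent affine function to $p_i$ at $y_i$. Since $z_i-y_i=\theta d_i$,

$$\begin{aligned}
p_i(z_i)&\le(1-\theta)L(z_{i-1})+\theta L(w_i)+\tfrac{\delta_p\theta^2}2\|d_i\|^2\\
&\le(1-\theta)p_i(z_{i-1})+\theta p_i(w^\star)+\theta\nabla p_i(y_i)^{\sf T}\tilde w_i+\tfrac{\delta_p\theta^2}2\|d_i\|^2.
\end{aligned}$$

Together with the convexity of $\ell$ and (16), this gives

$$\ell(w_i)+\rho\nabla p_i(y_i)^{\sf T}\tilde w_i\ge\tfrac1\theta\Psi_i(z_i)-\tfrac{1-\theta}\theta\Psi_i(z_{i-1})-\rho p_i(w^\star)-\tfrac18\|d_i\|_*^2.$$

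Substitute these bounds into (30) and use $\mathbb E\,s_i^{\sf T}\tilde w_{i-1}=0$. The result is

$$\begin{aligned}
&\mathbb E\Big[\tfrac12\|\tilde w_i\|_*^2-D_i^{\sf T}\tilde w_i+\tfrac\nu2\|\tilde w_i\|^2+\tfrac18\|d_i\|_*^2+\tfrac1\theta\Psi_i(z_i)\Big]\\
&\quad\le\mathbb E\Big[P_U(\tilde w_{i-1},\eta D_{i-1})+\tfrac{1-\theta}\theta\Psi_i(z_{i-1})+\tfrac1\nu\|b_i\|^2+2\mu\|s_i\|^2\Big]+\rho p_i(w^\star).
\end{aligned}$$

Since $\mu\delta\le\frac18$, we may add the inequality $3\|D_i\|_U^2\le\frac3{32}\|d_i\|_*^2+6\mu\|s_i\|^2$. Finally, $16\mu\alpha\le\nu/8$ and $\mu\nu\le\frac18$ give

$$8\mu\,\mathbb E\|s_i\|^2\le\tfrac\nu8\mathbb E\|\tilde w_{i-1}\|^2+8\mu\sigma_i^2\le\mathbb E\Big[\tfrac\nu4\|\tilde w_i\|^2+\tfrac1{32}\|d_i\|_*^2\Big]+8\mu\sigma_i^2.$$

The terms in $d_i$ cancel, and (29) follows. ∎

*3) Contraction.* Put $c_i=\nu\bar\varphi+\frac\rho4\Gamma^2m_i^2$ and $Y_i=\Psi_i(z_i)+c_i$. By (13), $p_T\le2p_i+\Gamma^2m_i^2$. Thus (7) implies

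$$Y_i\ge\tfrac\rho2p_i(z_i)+\tfrac\nu8\|z_i-w^\star\|^2. \tag{31}$$

Again by (13), $p_i\le(1+\frac\theta4)p_{i-1}+\frac{5\Gamma^2}{2\theta}$. Using (31) and $c_{i-1}\ge c_i$, we get

$$\Psi_i(z_{i-1})\le(1+\tfrac\theta2)Y_{i-1}-c_i+\tfrac{5\rho\Gamma^2}{2\theta}.$$

Since $\theta=\nu\mu_{\min}$, (28) gives $\|D_i\|_U^2+\frac\nu4\|\tilde w_i\|^2\ge\frac\theta4P_U(\tilde w_i,D_i)$. Define

$$V_i=(1+\tfrac\theta4)P_U(\tilde w_i,D_i)+\tfrac1\theta Y_i.$$

Both $(1+\frac\theta4)^{-1}$ and $(1-\theta)(1+\frac\theta2)$ are at most $1-\frac\theta5$. Adding $c_i/\theta$ to both sides of (29) therefore yields

$$\mathbb EV_i\le(1-\tfrac\theta5)\mathbb EV_{i-1}+8\mu\sigma_i^2+\tfrac1\nu\mathbb E\|b_i\|^2+\rho p_i(w^\star)+c_i+\tfrac{5\rho\Gamma^2}{2\theta^2}.$$

Inserting (27) and the bounds on $b_i$ and $p_i(w^\star)$ gives

$$\mathbb EV_i\le(1-\tfrac\theta5)\mathbb EV_{i-1}+8\mu\sigma^2+\tfrac32\nu\bar\varphi+\nu\Delta_\rho^2\Big[10(m_i+1)^2+\tfrac5{2\theta^2}\Big]. \tag{32}$$

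For $0<q<1$, we have $\sum_{m\ge0}(m+1)^2(1-q)^m\le2/q^3$. Iterating (32) gives

$$\mathbb EV_T\le(1-\tfrac\theta5)^TV_0+5\nu\mathcal B/\theta.$$

By (28) and (31), $\|\tilde w_T\|^2\le4\mu V_T$ and $\|z_T-w^\star\|^2\le8\theta V_T/\nu$.

It remains to bound $V_0$. Inequality (27) gives $\|\tilde w_0\|=O(1+T)$. Also, $\|F(w^\star)\|\le\|F_0(w_0)\|+\nu\Delta T+\delta\|\tilde w_0\|$ and $p_0(w_0)\le\frac{\delta_p}2\|w_0-w_0^\star\|^2$. Hence $V_0=O(1+T^2)$, which proves (18).

## Appendix D: A Family of Hard Games

The lower bounds combine a *source*, which moves the equilibrium in one of two opposite directions, with a *channel*, which conceals the direction for $n$ steps.

**Lemma 2 (Hidden sign).** *Let $\delta\ge16$, $r>0$ and $0<\epsilon\le1$, and let $1\le n\le T$ be integers. Choose one source and one channel from the table. There is a finite family of games on a common network, with $\mathcal W=\mathbb R^M$, $w_0=0$ and affine equality constraints, that satisfies Assumptions 1–3 and Condition 1 with $\nu=\delta_p=1$ and has the listed properties. Every distributed strategy has $\mathbb E\|w_T-w_T^\star\|^2\ge\frac34A$ on one of these games.*

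| | Property or requirement | $A$ |
|---|---|---|
| Source S0 | stationary, $n=T$, and $w^\star$ has norm at most $r$ | |
| Source S1 | cost drift $2r/n$ | |
| Source S2 | constraint drift $2\epsilon r/n$; contributes $32r^2/(1+\epsilon^2t)$ | |
| Channel (a) | requires $8nr^2\le\sigma^2$ | $r^2/2$ |
| Channel (b) | requires $\alpha\ge16$ | $r^2e^{-12n/\alpha}$ |
| Channel (c) | none | $\frac14r^2e^{-2-64n/\delta}$ |
| Channel (d) | contributes $128r^2/(1+t/n^2)$ | $r^2/16$ |

*The gap $\varphi_i(t)$ is at most the sum of the listed contributions. Drifts that are not listed are zero. For S1 and S2, $w_0^\star=0$ and $F_0(0)=0$.*

*Proof:* Place agents with scalar actions $v_1,v_2,\dots$ on a path, and put $v_0=0$. Their costs are

$$J_k=(v_k-f_k)^2+\chi(v_k-v_{k-1})^2.$$

The first $m$ agents are *driven*, and $f_k=0$ for all others. The channel specifies $m$, $\chi$ and the length of the path. Let $a=r/\sqrt m$ and $\zeta_i=\min\{1,(i-T+n)_+/n\}$. We call the steps $T-n+1,\dots,T$ the *window*.

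*Sources.* In S0, the driven agents have $f_k=\pm a$. In S1, they have $f_k=\pm a\zeta_i$. The sign is common to all of them.

In S2, attach to each driven agent a new neighbor with action $u_k\in\mathbb R^d$, where $d=4mT$. Choose a coordinate vector $\mathsf e_j$. The new neighbor has cost $\|u_k\|^2$ and the private constraint $\epsilon(u_k-2a\zeta_i\mathsf e_j)=0$. Set

$$f_k=\pm\big(a-\|u_k-2a\mathsf e_j\|\big)_+.$$

These costs do not depend on time. The supports of $f_k$ for different $j$ are disjoint.

In all three cases, $|f_k|\le a$, and $f_k=\pm a$ at the time-$T$ equilibrium. The listed drifts follow directly.

Let $S$ be the shift along the path. The map $F$ consists of the blocks $2[(I+\chi(I-S))v-f]$ and, in S2, $2u$. The matrix $I-S$ is monotone with norm at most $2$, and $f$ is $1$-Lipschitz in $u$. Hence $F$ is $1$-strongly monotone and $(4+4\chi)$-Lipschitz. We will have $\chi\le\delta/8$, so (4) holds.

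*Channels.* Each channel has a set $\mathcal K$ of observed agents. Write $\pm v^\star_{\mathcal K}$ for their equilibrium actions at time $T$. Gradients are exact unless stated otherwise. In (a) and (b), the $\xi_i$ are independent Bernoulli variables with mean $q$.

(a) Take a path with one agent, $m=1$, $\chi=0$ and $\mathcal K=\{1\}$. The sample gradient is $2v_1-2f_1\xi_i/q$ with $q=1/(2n)$. Its variance is at most $8nr^2$. With probability at least $\frac12$, every $\xi_i$ in the window vanishes.

(b) Take the same game with the sample gradient $2(v_1-f_1)\xi_i/q$ and $q=8/\alpha$. The function $v_1-f_1$ is $\sqrt2$-Lipschitz and vanishes at $w_i^\star$. The variance is thus at most $\alpha\|w-w_i^\star\|^2$. Every $\xi_i$ in the window vanishes with probability $(1-q)^n\ge e^{-12n/\alpha}$.

(c) Take $\chi=m=\lfloor\delta/8\rfloor$ and a path of $2m+2n$ agents, and let $\mathcal K$ be the last $m$. With $\gamma=m/(m+1)$, the equilibrium satisfies $v_k=(1-\gamma)f_k+\gamma v_{k-1}$. Hence $|v_m|=a(1-\gamma^m)\ge a/2$. On $\mathcal K$ we get $|v_k|\ge\frac a2\gamma^{m+2n}\ge\frac a2e^{-1-2n/m}$. Since $m\ge\delta/16$, it follows that $\|v^\star_{\mathcal K}\|^2\ge A$.

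(d) Take $\chi=0$, $m=n$ and a path of $4n$ agents, and let $\mathcal K$ be the last $n$. Impose the constraints $\frac12(v_k-v_{k+1})=0$. All equilibrium actions equal $\pm a/4$, so $\|v_{\mathcal K}^\star\|^2=r^2/16$.

In S0, $\|w^\star\|\le\|f\|=r$, because $w^\star$ is the image of $f$ under a projection or under $(I+\chi(I-S))^{-1}$.

*Penalty gap.* Let $B$ be the constraint matrix, so $\|B\|\le1$. For the penalty (6), maximizing the quadratic in (7) gives

$$\varphi_i(t)=2F_i(w_i^\star)^{\sf T}(I+tB^{\sf T}B)^{-1}F_i(w_i^\star). \tag{33}$$

On the $u$ block, $B^{\sf T}B=\epsilon^2I$ and the gradient has norm at most $4r$. On the $v$ block, the gradient vanishes except in (d). There it has norm at most $2r$ and is orthogonal to the constant vector, and $B^{\sf T}B$ is a quarter of the path Laplacian. Its smallest positive eigenvalue is $\sin^2(\pi/(8n))\ge1/(16n^2)$. This gives the listed contributions.

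*Indistinguishability.* Run a strategy with both signs, using the same internal randomness and the same $\xi_i$. In S2, use the same uniformly random index $j$ in both runs.

For S0 and S1, the runs agree before the window. For S2, compare them with a third run in which $f\equiv0$ and $\zeta\equiv0$. This run does not depend on $j$. Before the window it evaluates $f$ at no more than $mT$ points, and each point lies in at most one of the $d$ supports. With probability at least $\frac34$, none lies in support $j$, and all three runs agree before the window.

During the window, the sign affects only the gradient samples of the driven agents. In (a) and (b), it has no effect when the $\xi_i$ vanish, and this event is independent of the past. In (c) and (d), its effect travels at most $2n$ hops and does not reach $\mathcal K$.

On these events, the two runs produce the same action $v_{\mathcal K}$ at time $T$. The average of their squared errors is then at least

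$$\tfrac12\|v_{\mathcal K}-v^\star_{\mathcal K}\|^2+\tfrac12\|v_{\mathcal K}+v^\star_{\mathcal K}\|^2\ge\|v^\star_{\mathcal K}\|^2.$$

In (a) and (b), the right side is $r^2$. Averaging over the sign and $j$ completes the proof. ∎

## Appendix E: Proofs of Theorem 4 and Corollary 1

*Upper bound.* For any pair $(\tau,\rho)$ allowed in (21), the choice $\mu_k=\theta=1/(128\tau)$ satisfies (16). The quantity $\mathcal B$ is at most $C$ times the expression in braces in (21). Also, $\varepsilon_T\to0$ uniformly over the class. Theorem 3 gives the claim.

*Lower bound.* Assume $E=\mathcal E/4>0$. Let $\rho$ be the smallest nonnegative number with $\bar\varphi(\rho)\le E$, and put

$$\tau=\max\{\sigma^2/E,\ \alpha,\ \delta,\ \sqrt\rho\}.$$

By (21), $4E\le2E+(\Delta^2+\rho\Gamma^2)\tau^2$. Thus $\Delta^2\tau^2\ge E$ or $\rho\Gamma^2\tau^2\ge E$. Use source S1 in the first case and S2 otherwise, with

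$$n=\lfloor\tau\rfloor,\qquad r^2=E/160,\qquad\epsilon^2=1/(1+\rho).$$

Since $2r/n\le\sqrt E/\tau$, the drift bounds (13) hold.

Use channel (a), (b), (c) or (d) according to whether the first, second, third or fourth entry attains the maximum defining $\tau$. The requirement of that channel holds, and $A\ge cE$.

Constraints are present only if $\rho>0$, in which case $\bar\varphi(\rho)=E$ by continuity. In channel (d) we also have $n^2\le\rho$. By (20),

$$\varphi_i(t)\le\frac{160r^2}{1+t/(1+\rho)}\le\bar\varphi(t).$$

The games therefore belong to the class, and Lemma 2 gives $\mathcal E_T\ge cE$ for every $T\ge n$.

*Corollary 1.* By (9), the upper bound applies with $\bar\varphi(\rho)=2\Lambda^2/(1+\rho)$. For the hard games, (33) shows that $t\varphi_i(t)\to2\|\lambda_i\|^2$ as $t\to\infty$, where $\lambda_i$ is the multiplier of least norm. Hence $\|\lambda_i\|\le\Lambda$, and the lower bound applies as well.

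It remains to evaluate (21). Let $E_1$ be the right side of (22), and take any $E>E_1$. Choose $\rho=0$ if $E\ge\Lambda^2$, and $\rho=\Lambda^2/E$ otherwise. Let $\tau=\max\{\tau_0,\sigma^2/E,\sqrt\rho\}$. Then $\sigma^2/\tau$, $\bar\varphi(\rho)/2$, $\Delta^2\tau^2$ and $\rho\Gamma^2\tau^2$ are each at most $E$. Thus $\mathcal E\le5E_1$.

Conversely, suppose some pair $(\tau,\rho)$ has value at most $E>0$. Then $\tau\ge\max\{\tau_0,\sigma^2/E\}$ and $\Delta^2\tau^2\le E$, so the first two terms of (22) are at most $E$. If $E\ge\Lambda^2$, so are the last two. Otherwise, $\tau^2\ge\rho\ge\Lambda^2/E$. The inequalities $\Delta^2\tau^2\le E$ and $\rho\Gamma^2\tau^2\le E$ then bound each of $\Lambda\Delta$, $\tau_0\Lambda\Gamma$, $\sigma\sqrt{\Lambda\Gamma}$ and $(\Lambda^2\Gamma)^{2/3}$ by $E$. Hence $E_1\le6\mathcal E$.

## Appendix F: Proof of Theorem 5

*Lower bound.* Apply Lemma 2 with source S0 three times:

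- Use channel (a) with $r^2=\min\{R^2,\sigma^2/(8T)\}$.
- Use $r=R$, with channel (b) if $\alpha\ge\delta$ and channel (c) otherwise.
- Use channel (d) with $r^2=\min\{R^2,\bar\varphi(T^2)/128\}$. These games are in the class by (20).

The largest of the three resulting bounds is at least $c\,\mathcal H_{64}(T)$.

*Upper bound.* Let $n_0=\lceil256\tau_0\rceil$. Staying at $w_0$ gives an error of at most $R^2$, which suffices when $T<4n_0$. Assume $T\ge4n_0$. For $j\ge0$, put

$$\theta_j=\frac{2^{1-j}}{n_0+1},\qquad\rho_j=\frac1{4\theta_j^2},\qquad\beta_j=8\theta_j\sigma^2+2\bar\varphi(\rho_j).$$

Admissibility gives $\beta_{j-1}\le4\beta_j$. We use the notation of Appendix C. Now $b_i=0$, $\sigma_i=\sigma$, $p(w^\star)=0$, and $\Psi_i=\Psi$.

For the steps $i\le n_0$, let $a_i=i/n_0$ and run (11) with

$$U=a_i\theta_0I,\qquad\theta=\frac2{i+1},\qquad\eta=\frac{i-1}i,\qquad\rho=\rho_0.$$

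Condition (16) holds. Multiply (29) by $a_i$ and sum over $i$. The sum telescopes, because $a_i\eta=a_{i-1}$,

$$a_iP_{a_i\theta_0I}(w,D)=P_{\theta_0I}(w,a_iD),$$

and the coefficients of $\Psi(z_i)$ and $\Psi(z_{i-1})$ are $i(i+1)/(2n_0)$ and $i(i-1)/(2n_0)$. We obtain

$$\mathbb E\big[\theta_0P_{\theta_0I}(\tilde w_{n_0},D_{n_0})+\Psi(z_{n_0})\big]\le\tfrac12R^2+16\theta_0\sigma^2.$$

Consequently, $Z=\theta\,\mathbb EV$, evaluated with the parameters $(\theta_0,\rho_0)$, is at most $R^2+4\beta_0$ at time $n_0$.

The remaining steps are divided into stages. Stage $j$ uses $U=\theta_jI$, $\theta=\theta_j$, $\rho=\rho_j$ and $\eta=1$. By (32), $k$ steps within stage $j$ replace $Z$ by at most $e^{-k\theta_j/5}Z+5\beta_j$.

Stage $0$ runs until time $\lceil T/2\rceil$, so it lasts at least $T/4$ steps. It ends with $Z\le A_0+9\beta_0$, where

$$A_0=R^2e^{-T\theta_0/20}\le R^2e^{-T/(2580\tau_0)}.$$

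Stage $j\ge1$ lasts $\lceil21/\theta_j\rceil$ steps. When a new stage begins, (28) gives $P_{U/2}\le8P_U$. By (31), the new value of $Y$ is at most $Y+3\rho p(z)\le7Y$. Hence $Z$ grows by a factor of at most $7$.

Since $7e^{-21/5}<\frac18$, induction shows that stage $j$ ends with $Z\le8^{-j}A_0+10\beta_j$. Throughout stage $j\ge1$, we therefore have $Z\le7A_0+285\beta_j$.

Time $T$ lies in a stage $j\ge1$ with $\lfloor T/2\rfloor\le44/\theta_j$. Thus $\theta_j\le132/T$, and admissibility gives $\beta_j\le C[\sigma^2/T+\bar\varphi(T^2)]$. The inequality $\mathbb E\|w_T-w^\star\|^2\le4Z$ completes the proof.
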